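# Anisotropic depinning beyond one loop: renormalization of the KPZ coupling and fixed points to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the functional renormalization group for an elastic interface at depinning, in the presence of a Kardar-Parisi-Zhang (KPZ) term. Le Doussal and Wiese argued that the ratio $\lambda/c$ of the KPZ coefficient to the elasticity is never renormalized, and asked for a proof or a counter-example. We show that it is renormalized at three loops, by a single graph, and compute the correction exactly. It requires the cusp of the disorder correlator, and no perturbative change of scheme removes it. We also extend the flow of the disorder, the elasticity and the friction from one loop to two. Finally, assuming that the theory remains renormalizable at higher orders, we show that every cusped fixed point of the $\epsilon$-expansion with $\lambda\neq0$ is a sum of exponentials and has $\zeta=0$, to all orders.

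## I. Introduction

An elastic interface driven through quenched disorder starts to move at a critical force. The transition belongs to one of two main classes, according to whether a KPZ term $\lambda(\nabla u)^2$ survives at zero velocity [1,2]. For the isotropic class, $\lambda=0$, the functional renormalization group (FRG) in $d=4-\epsilon$ dimensions is known to one [3], two [4] and three loops [5]. Its coupling is the force correlator $\Delta(u)$, which has a cusp at $u=0$.

Much less is known about the anisotropic class. After a first study by Stepanow [6], Le Doussal and Wiese [7] obtained the 1-loop flow including the cusp. They found that $\hat\lambda=\lambda/c$, where $c$ is the elasticity, is uncorrected. The dimensionless KPZ coupling then grows without bound whenever the roughness exponent $\zeta$ is positive. Using the Cole-Hopf transformation, they showed that a family of exponential correlators is invariant to all orders, and argued that $\hat\lambda$ is uncorrected to all orders for any correlator. They found no counter-example at three or four loops, and posed the question as an open problem.

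More recently, Mukerjee and Wiese [8] added a confining potential and found a fixed point from a 1-loop calculation at fixed $d$. Their correction to $\hat\lambda$ vanishes at $d=4$, and they stress that their scheme is not a systematic $\epsilon$-expansion. To our knowledge, the conjecture of Ref. [7] has remained open, and no flow equation beyond one loop has been published for $\lambda\ne0$.

Here we show that the conjecture is false. In the variables of Ref. [7],

$$
\boxed{\;\partial_\ell\ln\hat\lambda=\frac{\tilde\lambda}{2}\,\tilde\Delta'(0^+)^2\Big[\tilde\Delta'''(0^+)-\tilde\lambda^2\tilde\Delta'(0^+)\Big]+O(\tilde\Delta^4)\;}\tag{1}
$$

Sections II and III set up the diagrammatics. In Sec. IV we derive Eq. (1) and prove that it cannot be transformed away. Section V gives the 2-loop flow equations, and Sec. VI an independent check of Eq. (1). A flow of $\hat\lambda$ could in principle balance $\zeta$ and produce a rough fixed point. In Sec. VII we show that this does not happen at any order in $\epsilon$.

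All statements concern renormalized perturbation theory, with the quasi-static rules of Refs. [4,5,7]. Section VII assumes in addition that the flow equations exist to all orders, as the conjecture itself does.

## II. Model and Cole-Hopf diagrammatics

The equation of motion is

$$
\eta\,\partial_tu=c\nabla^2u+\lambda(\nabla u)^2+F(x,u)+f ,\tag{2}
$$

where $F$ is Gaussian with $\overline{F(x,u)F(x',u')}=\Delta(u-u')\delta^d(x-x')$. Following Ref. [7], set $Z=e^{\hat\lambda u}$ and $\hat\eta=\eta/c$. Then

$$
\hat\eta\,\partial_tZ=\nabla^2Z-m^2Z+V(x,Z).\tag{3}
$$

The mass represents the driving force. We take $m^2>0$ as an infrared regulator. The random term has covariance $G\,\delta^d(x-x')$, with

$$
G(Z_1,Z_2)=Z_1Z_2\,g\Big(\ln\frac{Z_1}{Z_2}\Big),\qquad g(v)=\frac{\hat\lambda^2}{c^2}\,\Delta(v/\hat\lambda).\tag{4}
$$

We take $\hat\lambda>0$. Expressed through $\Delta$, the results are polynomial in $\hat\lambda$ and hold for either sign.

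The interface only moves forward [9]. We therefore always order the arguments of $G$ so that $Z_1$ is the later field, and use the smooth branch $v\geq0$ of $g$. We write $g_k=g^{(k)}(0^+)$.

Let $\sigma_1=1$ and $\sigma_2=-1$, and define the normalized derivatives

$$
G_{i\dots k}=\frac{Z_i\cdots Z_k}{Z_1Z_2}\,\partial_i\cdots\partial_kG .
$$

From Eq. (4),

$$
\begin{aligned}
G_i&=g+\sigma_ig', & G_{ii}&=g''+\sigma_ig',\\
G_{12}&=g-g'', & G_{ijk}&=\sigma_i\sigma_j\sigma_k\,T,\qquad T=g'''-g'.
\end{aligned}\tag{5}
$$

We denote the values of $G_1$, $G_{11}$, $G_{12}$ and $T$ at $v=0^+$ by

$$
A=g_0+g_1,\qquad h=g_1+g_2,\qquad a=g_0-g_2,\qquad \tau=g_3-g_1.\tag{6}
$$

A disorder *vertex* consists of two *points*, at the same position and at different times. Each point either carries an external response field, in which case it is a *root*, or emits one line. A line is a free response function. It runs forward in time and differentiates $G$ at the point where it ends. By causality, the lines form one tree per root.

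We call *graph* the data specifying on which vertex each line ends. A *diagram* also specifies on which of the two points it ends.

A one-particle irreducible graph with $k$ roots has degree of divergence $4-2k$ in $d=4$. Graphs with two roots correct $G$. Graphs with one root add a term $\Phi[Z]$ to the right-hand side of Eq. (3). Since $G$ is homogeneous of degree two, $\Phi$ is homogeneous of degree one. Its terms with two gradients are therefore

$$
\Phi\supset\kappa_1\nabla^2Z+\kappa_2\frac{(\nabla Z)^2}{Z}.\tag{7}
$$

Returning to $u$ gives

$$
\hat\lambda\to\hat\lambda\Big(1+\frac{\kappa_2}{1+\kappa_1}\Big).\tag{8}
$$

As noted in Ref. [7], the question is whether $\kappa_2$ diverges.

We use minimal subtraction. An $L$-loop graph contributes to the flow $L$ times the residue of its simple pole, after subtraction of subdivergences. A factor $1/(8\pi^2)$ per loop is absorbed in the disorder. In flow equations, $g(v)=\tilde\lambda^2\tilde\Delta(v/\tilde\lambda)$ is dimensionless, $\tilde\lambda\propto\hat\lambda e^{\zeta\ell}$, and $\ell$ grows towards large scales. We set $\gamma=\partial_\ell\ln\hat\lambda$.

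## III. Reduction to static integrals

In the quasi-static limit, the background field is independent of time within each tree, and different trees are far apart in time. Assign a duration $s_e>0$ to each line $e$. In a given diagram, this fixes the time of every point and hence the order of the two points of every vertex. The weight of the diagram is the resulting product of derivatives of $G$. Because of the cusp, it depends on the durations. However:

> *For every graph, the sum of the weights of its diagrams is the same for all generic durations.*

For $\lambda=0$ this was observed by explicit calculation up to three loops [4,5], and a related property was postulated in Ref. [10]. The proof uses the idea of Ref. [7] of moving the ends of lines between the two points of a vertex, but only when these points are simultaneous.

The sum is constant away from finitely many hyperplanes in the space of durations. Cross one of them at a point $s^*$ lying on no other. A diagram can change its weight only if the two points of one of its vertices, say $w$, are simultaneous at $s^*$.

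For a given diagram this vertex is unique. Indeed, the time difference at $w$ is a linear form in the durations. It involves the two lines leaving $w$, and otherwise only lines which start later. The hyperplane therefore determines $w$.

The paths from the two points of $w$ to the root visit only later points, so they never return to $w$. If $n$ lines enter $w$, all $2^n$ ways of attaching them thus give causal diagrams. At $s^*$ all these diagrams assign the same times to all points. They consequently have the same factors at all other vertices, on both sides of the hyperplane. Summed over this class, the factor at $w$ is $(\partial_1+\partial_2)^nG$ at $Z_1=Z_2$. This does not depend on which point is later. Hence the sum does not jump, which proves the statement.

We may therefore integrate freely over the durations. Each line becomes the static propagator $C=(-\nabla^2+m^2)^{-1}$. We shall use three rules.

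**(i) Self-lines.** A line from a vertex to itself gives a factor $C(0)\propto m^2$. By power counting, the overall divergence of such a graph contains no gradients.

**(ii) Factorization.** Take a subgraph with two outgoing lines, counting roots as outgoing. We are free to choose its internal durations much shorter than all others. It then acts as a single time-ordered vertex, whose kernel is its own two-root weight. Each line entering it differentiates this kernel along one of the two trees, at the vertex where it arrives. In particular, its divergence is cancelled by the disorder counter-term.

**(iii) Free lines.** Suppose that a line starts from a point which receives no line, and that shifting the time of this point does not change the factor of its vertex. The sum over the two possible ends of the line then gives $\partial_1+\partial_2$. By homogeneity, this operator annihilates all second derivatives of $G$ on the diagonal $Z_1=Z_2$.

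## IV. Renormalization of the KPZ coupling

### A. The contributing graph

In a one-root graph, a vertex at $x$ with $n$ incoming lines gives a factor $Z(x)^{2-n}$. These exponents add up to one. If all $n\le2$, the graph is linear in $Z$ and does not contribute to $\kappa_2$. By rule (i), we may also discard graphs with self-lines.

Nothing remains at one loop. At two loops there is only the sunset, whose vertices have $n=2$ and $n=1$. It is linear in $Z$, also when counter-terms are inserted. Thus $\gamma=O(g^3)$.

At three loops, let $R$ be the vertex containing the root, $X$ the target of the line leaving $R$, and $Y$ the third vertex. There are nine choices for the targets of the remaining lines. The numbers $(n_R,n_X,n_Y)$ are:

| | $Y\to R,R$ | $Y\to R,X$ | $Y\to X,X$ |
|---|---|---|---|
| $X\to R,R$ | (4,1,0) | (3,2,0) | (2,3,0) |
| $X\to R,Y$ | **(3,1,1)** | (2,2,1) | (1,3,1) |
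| $X\to Y,Y$ | (2,1,2) | (1,2,2) | (0,3,2) |

Eight of these do not contribute:

- The graphs (2,2,1), (2,1,2) and (1,2,2) are linear in $Z$.
- In (0,3,2) no line reaches the root, so there is no causal diagram.
- In the first row $Y$ receives no line, so both of its lines are free. All three graphs vanish by rule (iii).
- In (1,3,1) the only line entering $R$ must end on the root. The other point of $R$ receives nothing and is always the earlier one. The line $R\to X$ is thus free, and the graph vanishes by rule (iii).

We are left with the graph (3,1,1),

$$
\Theta:\qquad R\to X,\qquad X\to R,\qquad X\to Y,\qquad Y\rightrightarrows R .\tag{9}
$$

### B. Its weight

We build $\Theta$ from the inside, using rule (ii). Tree 1 ends on the root, and tree 2 on the other, earlier point of $R$. The subgraph $Y\rightrightarrows R$ has kernel

$$
\frac12\sum_{i,j}\partial_i\partial_jG^R\;G^Y(Z_i,Z_j),\tag{10}
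$$

where superscripts indicate the vertex at which the fields are taken. Define

$$
N=\sum_{i,j}\sigma_i\sigma_jG(Z_i,Z_j)=G(Z_1,Z_1)+G(Z_2,Z_2)-2G(Z_1,Z_2).
$$

At $Z_1=Z_2=Z$, Eq. (5) gives

$$
\partial_lN=-2\sigma_l\,g_1Z.\tag{11}
$$

Let the line $X\to R$ arrive on tree $k$. It turns $\partial_i\partial_jG^R$ into $\sigma_i\sigma_j\sigma_k\tau/Z_R$, so that Eq. (10) becomes $\sigma_k\tau N^Y/(2Z_R)$. Let the line $X\to Y$ arrive on tree $l$. By Eq. (11) we obtain $-\sigma_k\sigma_l\,\tau g_1Z_Y/Z_R$. Multiplying by $G^X(Z_k,Z_l)$ and summing over $k$ and $l$ gives

$$
-\tau g_1\frac{Z_Y}{Z_R}\,N^X .
$$

The last line, $R\to X$, leaves tree 2 and must end on tree 1. Using Eq. (11) once more, the weight is

$$
W_\Theta=2\,\tau g_1^2\,\frac{Z_XZ_Y}{Z_R}.\tag{12}
$$

For $\lambda\to0$, this graph contributes to the critical force with weight $2\Delta'''(0^+)\Delta'(0^+)^2$. This agrees with the corresponding term in Eq. (88) of Ref. [5].

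We can now see why the cancellation proposed in Ref. [7] is incomplete. Moving the end of a line between the two points of $R$ reverses the sign of the factor at $R$. But it also shifts a whole branch in time, which can reverse the order at $X$ or $Y$. Causality does not fix these orders in $\Theta$, and they matter as soon as $g_1\ne0$.

### C. Its divergence

The contribution to the equation of motion is

$$
\Phi_\Theta(x)=2\tau g_1^2\int_{y,z}C(y)^2C(z)^2C(y-z)\,\frac{Z(x+y)Z(x+z)}{Z(x)}.\tag{13}
$$

The last factor equals

$$
Z(x+y)+Z(x+z)-Z(x)+\frac{[Z(x+y)-Z(x)][Z(x+z)-Z(x)]}{Z(x)}.
$$

The first three terms are linear in $Z$. Expanding the fourth in gradients gives $\kappa_2=2\tau g_1^2J$, where

$$
J=\frac1d\int_{y,z}(y\cdot z)\,C(y)^2C(z)^2C(y-z)=\frac1d\int_k\frac{|\nabla_k\Pi(k)|^2}{k^2+m^2}\tag{14}
$$

and $\Pi(k)$ is the Fourier transform of $C^2$. The factor $y\cdot z$ removes the subdivergences at $y\to0$ and $z\to0$, so $J$ has only a simple pole.

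In $d=4$ and at large $k$, we have $\Pi(k)\simeq-(8\pi^2)^{-1}\ln k+\text{const}$ and $\int_k=(8\pi^2)^{-1}\int k^3dk$. Therefore

$$
J\simeq\frac14\,\frac1{(8\pi^2)^3}\int\frac{dk}{k}.\tag{15}
$$

With Eq. (8) this gives

$$
\gamma=\tfrac12\,g_1^2\,\tau+O(g^4).\tag{16}
$$

Since $g_k=\tilde\lambda^{2-k}\tilde\Delta^{(k)}(0^+)$, this is Eq. (1).

The correction vanishes for analytic disorder, where $g_1=0$. It also vanishes on the exponential family of Ref. [7], where $\tau=0$. It is non-zero in general. For example, $\tilde\Delta(u)=De^{-|u|/\rho}$ gives

$$
\gamma\simeq\tfrac12\tilde\lambda\,(D/\rho)^3\,(\tilde\lambda^2-\rho^{-2}).
$$

### D. Independence of the scheme

A 3-loop term could be an artifact of minimal subtraction. A perturbative change of scheme replaces $\hat\lambda$ by $\hat\lambda\,e^{F_1+F_2+\dots}$. Here $F_n$ is a homogeneous polynomial of degree $n$ in the $g_k$, with coefficients regular at $\epsilon=0$. For instance, the term $-\epsilon g_0/6$ found in Ref. [8] is removed at 1-loop order by $F_1=g_0/6$. In contrast:

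> *No such redefinition makes $\hat\lambda$ invariant through three loops.*

It suffices to show this at $\epsilon=0$. Let $\mathcal D$ be the derivative along the 1-loop flow of Ref. [7], which is Eq. (20) below. Expanding that equation at $v=0^+$ gives

$$
\begin{aligned}
\mathcal Dg_0&=4g_0^2+2g_0g_1-g_1^2,\\
\mathcal Dg_1&=g_1(6g_0+2g_1-3g_2),\\
\mathcal Dg_2&=g_2(6g_0+2g_1-3g_2)-4g_1\tau,\\
\mathcal Dg_k&=-(k+2)\,g_1g_{k+1}+(\text{terms in }g_0,\dots,g_k),\qquad k\ge1.
\end{aligned}\tag{17}
$$

Suppose that $g_k$, with $k\ge1$, is the highest variable in a polynomial $P$. Then $\mathcal DP$ contains $g_{k+1}$, with the non-zero coefficient $-(k+2)g_1\,\partial P/\partial g_k$.

Invariance at order $g^2$ requires $\mathcal DF_1=0$. Hence $F_1\propto g_0$, and then $F_1=0$ by the first line of Eq. (17).

At order $g^3$ we then need $\mathcal DF_2=-g_1^2\tau/2$. The highest variable on the right is $g_3$. Thus the highest variable in $F_2$ is $g_2$, and $\partial F_2/\partial g_2=g_1/8$:

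$$
F_2=\tfrac18g_1g_2+P(g_0,g_1).\tag{18}
$$

But $\mathcal D(g_1g_2/8)$ contains $-\frac34g_1g_2^2$, while $\mathcal DP$ is at most linear in $g_2$. This term cannot be cancelled, which proves the statement.

## V. Flow equations at two loops

The same rules give the complete 2-loop flow, with details in Appendices A and B. For the disorder,

$$
\partial_\ell g=\epsilon g+\beta_1+\beta_2+O(g^4),\tag{19}
$$

$$
\beta_1=2g^2+2Ag-\tfrac12\big[(g-g_0)^2\big]'',\tag{20}
$$

$$
\begin{aligned}
\beta_2={}&\tfrac12\big[(g-g_0)g'^2\big]''+2g^3-5gg'^2-\tfrac32g^2g''+A\,(6g^2-g'^2)\\
&-(3g_0+5g_1)\,gg''+\tfrac12A\,(9g_0+g_1)\,g''+\tfrac52\Sigma\,g .
\end{aligned}\tag{21}
$$

Here

$$
\Sigma=g_0^2+2g_0g_1-g_1g_2\tag{22}
$$

is the weight of the sunset. The exponents $\psi=-\partial_\ell\ln c$ and $z=2+\partial_\ell\ln\hat\eta$ are, up to $O(g^3)$,

$$
\psi=A+\tfrac54\Sigma,\tag{23}
$$

$$
z=2+a+\tfrac32(a^2+g_1\tau)+ah+\tfrac12(g_2^2-g_1^2)+g_1(h-\tau)\ln2-\tfrac14\Sigma .\tag{24}
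$$

The 1-loop terms agree with Ref. [7]. The 2-loop terms pass three checks.

**Isotropic limit.** For $\lambda\to0$, Eq. (21) reduces to

$$
\tfrac12\big[(\tilde\Delta-\tilde\Delta(0))\tilde\Delta'^2\big]''+\tfrac12\tilde\Delta'(0^+)^2\tilde\Delta'' .
$$

Equation (24) becomes $z=2-\tilde\Delta''+\tilde\Delta''^2+(\frac32-\ln2)\tilde\Delta'\tilde\Delta'''$, evaluated at $0^+$. These are the results of Ref. [4].

**Exponential family.** Insert

$$
g(v)=a+y(v),\qquad y=b_-e^{-v}+b_+e^{v},\tag{25}
$$

and use $y''=y$ and $y'^2=y^2-4b_+b_-$. The terms $y^3$ and $y^2$ cancel in Eq. (21), as required by the invariance of this family [7].

**Self-avoiding polymers.** For $b_+=0$ the flow is

$$
\begin{aligned}
\partial_\ell a&=\epsilon a+4a^2+\tfrac{21}2a^3,\\
\partial_\ell b_-&=b_-\big(\epsilon+6a+b_-+\tfrac{41}2a^2+6ab_-\big).
\end{aligned}\tag{26}
$$

The first line, together with $z-2=\psi=a+\frac54a^2$, reproduces the $O(n)$ model at $n=0$. At its fixed point, the four-leg vertex $b_-$ has eigenvalue $-\epsilon/2+19\epsilon^2/64$. This is the value at $n=0$ of the known eigenvalue of a quartic anisotropy [11],

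$$
\frac{n-4}{n+8}\,\epsilon+\frac{5n^2+14n+152}{(n+8)^3}\,\epsilon^2 .
$$

## VI. Relation to conformal invariance

By Eq. (17), our result (16) can also be written as

$$
\partial_\ell\ln\hat\lambda=\tfrac18\big(g_2\,\partial_\ell g_1-g_1\,\partial_\ell g_2\big)+O(g^4).\tag{27}
$$

This form can be recovered from the sunset alone. The argument is a consistency check, and none of our derivations relies on it. It borrows the position-dependent couplings of Osborn [12]. A similar mechanism governs the curvature coupling of $\phi^4$ theory [13].

In $d=4$, apply a conformal map with local scale factor $e^{\chi(x)}$ to the static equation. The disorder keeps its covariance, and a drift $2\nabla\chi\cdot\nabla u$ appears. Up to terms independent of $u$, this is a tilt $\nabla u\to\nabla u+\theta$, with $\theta=\nabla\chi/\hat\lambda$. The running couplings become $g(\ell+\chi(x))$, so that $\nabla g=\nabla\chi\,\partial_\ell g$.

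For uniform couplings a tilt is not renormalized, since a shift of $u$ removes it. For non-uniform couplings, the sunset with its root at $x$ has weight $a(x)A(y)+h(x)g_0(y)$. With its gradient coefficient $1/4$ from Appendix A, it generates

$$
\hat\lambda\,\partial_\ell\theta=\tfrac14(a\nabla A+h\nabla g_0)=\tfrac18\nabla\Sigma-\tfrac18(g_2\nabla g_1-g_1\nabla g_2).\tag{28}
$$

The gradient $\nabla\Sigma$ is absorbed by a shift of $u$. Requiring $\theta=\nabla\chi/\hat\lambda$ at every scale then gives Eq. (27), with the same sign and coefficient as the 3-loop calculation.

## VII. Fixed points to all orders

We return to $\tilde\Delta$ and write $\Delta_k=\tilde\Delta^{(k)}(0^+)$. Assuming renormalizability, the flow has the form

$$
\begin{aligned}
\partial_\ell\tilde\lambda&=(\zeta+\gamma)\tilde\lambda,\qquad \gamma=\sum_{L\ge3}\gamma_L,\\
\partial_\ell\tilde\Delta&=E(u):=(\epsilon-2\zeta)\tilde\Delta+\zeta u\tilde\Delta'+\sum_{L\ge1}B_L(u).
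\end{aligned}\tag{29}
$$

Here $\gamma_L$ is a polynomial of degree $L$ in the $\Delta_k$. The term $B_L$ is a polynomial of degree $L+1$ in the $\Delta_k$ and the $\tilde\Delta^{(k)}(u)$. Both are homogeneous, with coefficients polynomial in $\tilde\lambda$.

Since $\gamma$ is not identically zero, a fixed point with $\zeta=-\gamma\ne0$ is conceivable. We now exclude it.

> *Consider a fixed point given by formal power series in $\epsilon$. Suppose that $\tilde\lambda\neq0$, that all $\Delta_k=O(\epsilon)$, and that the cusp $\Delta_1$ is non-zero at order $\epsilon$. Then, to all orders, $\zeta=0$ and*
>
> $$t_k:=\Delta_{k+3}-\tilde\lambda^2\Delta_{k+1}=0\qquad\text{for all }k\ge0 .$$

Thus $\tilde\Delta$ has the Taylor series of a member of the family (25). If it is analytic for $u\geq0$, it belongs to that family.

We need two properties of the flow.

First, on the family (25) the kernel $G$ is a quadratic polynomial, so no vertex can receive three lines. One-root graphs are then linear in $Z$, and two-root graphs are quadratic polynomials. Hence $\gamma=0$ and the family is invariant [7].

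Second, exchanging the two trees sends $\sigma_i\to-\sigma_i$ at each vertex which joins them, and leaves the other vertices unchanged. Hence $B_L$ is even under $\tilde\Delta^{(k)}(u)\to(-1)^k\tilde\Delta^{(k)}(u)$ at fixed $\Delta_k$. On the family (25), it is therefore a polynomial in $y$ and $y'^2=y^2-4b_+b_-$, and so a polynomial in $y$. By invariance its degree is at most one. Thus $B_L'(u)$ is a constant multiple of $\tilde\Delta'(u)$ on this family.

It follows that the polynomials

$$
\gamma_L,\qquad \Delta_2B_L'(0^+)-\Delta_1B_L''(0^+),\qquad B_L^{(k+3)}(0^+)-\tilde\lambda^2B_L^{(k+1)}(0^+)\tag{30}
$$

vanish when all $t_j=0$. Their degrees are $L$, $L+2$ and $L+1$. If we use $\Delta_0,\Delta_1,\Delta_2,t_0,t_1,\dots$ as variables, each of their monomials contains at least one $t_j$.

Now suppose that all $t_j=O(\epsilon^n)$, which is true for $n=1$. Since $\tilde\lambda\ne0$ and $\gamma$ starts at three loops,

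$$
\zeta=-\gamma=O(\epsilon^{n+2}).\tag{31}
$$

Using Eq. (17) for $L=1$, and Eq. (30) for $L\ge2$, the condition $E=0$ implies

$$
0=\Delta_2E'(0^+)-\Delta_1E''(0^+)=4\Delta_1^2\,t_0-\zeta\Delta_1\Delta_2+O(\epsilon^{n+3}).\tag{32}
$$

Hence $t_0=O(\epsilon^{n+1})$. In the same way, the last line of Eq. (17) gives

$$
\begin{aligned}
0&=E^{(k+3)}(0^+)-\tilde\lambda^2E^{(k+1)}(0^+)\\
&=-(k+5)\Delta_1\,t_{k+1}+\sum_{j\le k}O(\epsilon)\,t_j+O(\epsilon^{n+2}).
\end{aligned}\tag{33}
$$

By induction on $k$, all $t_k=O(\epsilon^{n+1})$. By induction on $n$, they vanish to all orders. So does $\zeta$, by Eq. (31), which completes the proof.

In particular, for $d<4$ there is no such analytic fixed point with $\tilde\Delta(0)>0$ which decays at large $u$. A decaying member of the family (25) is a single exponential. Equations (19) and (20) then give $b_-\simeq-\epsilon$ for $\tilde\lambda>0$, or $b_+\simeq-\epsilon/5$ for $\tilde\lambda<0$. Both have the wrong sign.

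## VIII. Conclusion

The ratio $\lambda/c$ is uncorrected at one and two loops, and is corrected at three loops in every perturbative scheme. This answers the question of Ref. [7] in the negative. The correction comes from one graph, in which the cusp makes the time ordering at two vertices matter. We have also obtained the 2-loop flow of the disorder, the elasticity and the friction.

The main physical consequence of the conjecture nevertheless holds. Provided the theory is renormalizable, the fixed-point equations force the correlator into the exponential family, where the correction vanishes. The branching processes of Ref. [7] thus account for all cusped fixed points of the $\epsilon$-expansion with $\lambda\neq0$.

Fixed points at finite coupling, such as the one proposed in Ref. [8], are not constrained by this result. Their controlled description, and the value of the upper critical dimension, remain open.

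## Appendix A: Disorder and elasticity at two loops

We use the normalized derivatives (5), since the factors of $Z$ cancel along each tree. Let $\bar g_{ij}=g_0$ for $i=j$, and $\bar g_{ij}=g$ otherwise.

**One loop.** The two lines are either parallel or opposite. The corresponding kernels are

$$
\begin{aligned}
K_{\rm p}&=\tfrac12\sum_{ij}G_{ij}\bar g_{ij}=(g-g'')g+g_0g'',\\
K_{\rm o}&=G_1G_2+A(G_1+G_2)=g^2-g'^2+2Ag .
\end{aligned}\tag{A1}
$$

Their sum is $\beta_1$.

**Integrals.** Let $I_1=\int_k(k^2+m^2)^{-2}$. Chains of two bubbles give $I_1^2$, which has no simple pole after subtraction. The other topology is the hat, in which two vertices $P$ and $Q$ are joined by two lines, and a third vertex $H$ is joined to both. Its integral is [4]

$$
I_A=\Big[\frac1{2\epsilon^2}+\frac1{4\epsilon}+O(1)\Big](\epsilon I_1)^2 .\tag{A2}
$$

It therefore enters the flow with coefficient $1/2$.

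**Hat graphs.** There are five orientations. We evaluate them by applying rule (ii) to the pair $P,Q$.

*1.* $P\rightrightarrows Q$, $H\to P$, $H\to Q$. Differentiating $K_{\rm p}$ along tree $k$ at $Q$ and along tree $l$ at $P$ gives $\sigma_kT(g_0-g-\sigma_lg')$. Contracting with $\bar g_{kl}$ gives

$$
W_1=2(g-g_0)g'T .
$$

*2.* $P\rightrightarrows Q$, $H\to P$, $Q\to H$. Differentiating $K_{\rm p}$ along tree $l$ at $P$ gives $S_l=G_{12}G_l+g_0G_{ll}$, with $S_1(0^+)=\Sigma$. The outer loop has opposite lines, so

$$
\begin{aligned}
W_2&=S_1G_2+S_2G_1+A(S_1+S_2)+\Sigma(G_1+G_2)\\
&=2(g-g'')(g^2-g'^2)+2g_0(gg''-g'^2)+2AK_{\rm p}+2\Sigma g .
\end{aligned}
$$

*3.* $P\rightleftarrows Q$, $H\to P$, $H\to Q$. Both vertices of $K_{\rm o}$ are differentiated, so

$$
\begin{aligned}
W_3&=\sum_{kl}G_{1k}G_{2l}\bar g_{kl}+2AK_{\rm p}\\
&=g\big[(g-g'')^2+g''^2-g'^2\big]+2g_0g''(g-g'')+2AK_{\rm p}.
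\end{aligned}
$$

*4.* $P\rightleftarrows Q$, $P\to H$, $Q\to H$. Here $K_{\rm o}$ replaces the undifferentiated vertex of $K_{\rm p}$, so

$$
W_4=(g-g'')K_{\rm o}+(3g_0^2+2g_0g_1-g_1^2)\,g''.
$$

*5.* $P\rightleftarrows Q$, $H\to P$, $Q\to H$. Let $P$ carry the root of tree 1. The derivatives of $K_{\rm o}$ at $P$ along trees 1 and 2 are

$$
U_1=G_{11}G_2+A(G_{12}+G_1),\qquad U_2=G_{12}G_2+AG_{22},
$$

with $U_1(0^+)=2\Sigma$. The weight is $U_1G_2+AU_2+2\Sigma G_1$, plus its image under $g'\to-g'$:

$$
W_5=2g''(g^2+g'^2)-4gg'^2+2A(3g^2-2gg''-g'^2)+2A^2g''+4\Sigma g .
$$

The sum of the five weights is

$$
\begin{aligned}
W={}&\big[(g-g_0)g'^2\big]''+4g^3-10gg'^2-3g^2g''+A(12g^2-2g'^2)\\
&-(6g_0+10g_1)gg''+A(9g_0+g_1)g''+6\Sigma g .
\end{aligned}\tag{A3}
$$

**Sunset.** This graph is obtained by closing tree 2 of $K_{\rm p}$ onto tree 1 at $P$. Its weight is $S_1(0^+)=aA+hg_0=\Sigma$, and it adds $\Sigma\int_yC(y)^3Z(x+y)$ to $\Phi$. With $C(y)\simeq1/(4\pi^2y^2)$,

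$$
\frac1{2d}\int_yy^2C(y)^3\simeq\frac14\,\frac1{(8\pi^2)^2}\int\frac{dy}{y},\tag{A4}
$$

so that $\partial_\ell\kappa_1=\Sigma/4$. Dividing the equation of motion by $1+\kappa_1$ divides $g$ by $(1+\kappa_1)^2$. Hence $\beta_2=W/2-\Sigma g/2$, which is Eq. (21).

**Mass.** Since $m^2\propto\hat\lambda(f_c-f)/c$ and $\gamma=O(g^3)$, the anomalous dimension of $m^2$ equals $\psi$ to this order. Differentiating the one-root graphs with respect to $-m^2$ gives $AI_1+3\Sigma I_A$, plus products of 1-loop integrals. Thus $\psi=A+\frac32\Sigma-\frac14\Sigma$, which is Eq. (23).

## Appendix B: Friction at two loops

Set $\hat\eta=1$ and take the background $Z=1+\omega t$, with the root at $t=0$. The correction to $\hat\eta$ is the coefficient of $-\omega$ in $\Phi$. It is obtained by acting on one vertex with $s_1\partial_1+s_2\partial_2$, where $-s_i$ are the times of its points. At one loop this gives $aI_1$. At two loops there are three graphs.

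**Sunset, $R\to X$ and $X\rightrightarrows R$.** Let $\alpha$ be the duration of $R\to X$. The point of $X$ which receives this line must be joined to the root, by a line of duration $\mu$. The other line has duration $\nu$. Set $\sigma=\operatorname{sign}(\nu-\mu)$.

If the last line ends on the root, the coefficient is

$$
-\tau(\mu+\alpha)(g_0+\sigma g_1)+h\,[\mu(g_2+\sigma g_1)+\nu a].
$$

If it ends on the other point of $R$, the coefficient is

$$
\tau(\mu+\alpha)A+a\,[\mu h+(\alpha+\mu+\nu)a].
$$

We add these and symmetrize in $\mu$ and $\nu$. A single factor $\alpha$, $\mu$ or $\nu$ integrates to $I_A$. The result is

$$
\big[3g_1\tau+3a^2+2ah+g_2^2-g_1^2\big]I_A+g_1(h-\tau)\,I_{\min},\tag{B1}
$$

$$
I_{\min}=\int_{\alpha,\mu,\nu>0}\frac{\min(\mu,\nu)\,e^{-m^2(\alpha+\mu+\nu)}}{(4\pi)^d\,[\mu\nu+\alpha(\mu+\nu)]^{d/2}} .\tag{B2}
$$

This integral has no subdivergence. In $d=4$ and at short times, the integral over $\alpha$ gives $1/[\mu\nu(\mu+\nu)]$. Setting $s=\mu+\nu$, we find $I_{\min}\simeq(4\pi)^{-4}\,2\ln2\int ds/s$. Since $ds/s=2\,d\ell$, it enters the flow with coefficient $\ln2$.

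**Self-line at $R$, with $X\rightrightarrows R$.** Let the self-line have duration $\alpha$, and the other lines $\mu$ and $\nu$. The term acting on $R$ vanishes by rule (iii). The term acting on $X$, summed over the four attachments, is

$$
\tfrac12g_1\tau\big(|\mu-\nu+\alpha|+|\mu-\nu-\alpha|-2|\mu-\nu|\big)=g_1\tau\max(\alpha-|\mu-\nu|,0).
$$

At fixed $s=\mu+\nu$, the maximum integrates to $\alpha^2/2$ for $\alpha<s$, and to $\alpha s-s^2/2$ for $\alpha>s$. The remaining measure is symmetric in $\alpha$ and $s$, so this may be replaced by $\alpha s/2$. The graph equals $\frac12g_1\tau I_1^2$.

**Self-line at $X$, with $R\rightleftarrows X$.** This gives $a^2I_1^2$, plus a mass insertion whose pole is cancelled by the 1-loop counter-term.

The last two graphs have no simple pole after subtraction. Taking Eq. (B1) with $I_A\to\frac12$ and $I_{\min}\to\ln2$, adding the 1-loop term, and subtracting $\Sigma/4$ gives Eq. (24).

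As a check, the double poles add up to

$$
\frac1{2\epsilon^2}\big(4g_1\tau+5a^2+2ah+g_2^2-g_1^2\big)=\frac{a^2+\mathcal Da}{2\epsilon^2},
$$

as renormalizability requires.
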